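\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\cB{{\mathcal B}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}
\title[Volumes and large fundamental groups]{On the volume of varieties with generically large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A smooth complex projective variety $X$ has {\em generically large algebraic fundamental group} if there is a countable union $\cB$ of proper closed subsets of $X$ with the following property: for each irreducible subvariety $Z\not\subset\cB$ of positive dimension, the fundamental group of a desingularization of $Z$ has infinite image in the profinite completion $\widehat\pi_1(X)$. We will simply say that $X$ is {\em generically large}. This class was introduced by Koll\'ar (\cite{K1}, \cite{K2}). It contains the varieties of maximal Albanese dimension and their \'etale quotients, and a basic problem is to decide which theorems on varieties of maximal Albanese dimension remain true for it.

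Consider the canonical volume
$$\vol(X):=\lim_{m\to\infty}\frac{n!\,P_m(X)}{m^n},$$
where $n=\dim(X)$ and $P_m(X):=h^0(X,mK_X)$. Suppose that $X$ is of general type and of maximal Albanese dimension. The Severi inequality $\vol(X)\ge 2\,n!\,\chi(\omega_X)$ is due to Pardini for surfaces (\cite{P}) and to Barja and Zhang in general (\cite{B}, \cite{Zh}). Although $\chi(\omega_X)$ may vanish (\cite{EL}), Jiang proved in \cite{J} the sharp bound
\begin{equation}\label{severi}
\vol(X)\ge 2\,n!.
\end{equation}
One may ask whether (\ref{severi}), or at least a bound $\vol(X)\ge c\,n!$ with an absolute constant $c>0$, holds for all generically large varieties of general type. We show that the answer is no: a factor exponential in $n$ must be lost, and such a factor is enough.

\medskip
\noindent{\bf Theorem 1} {\em Let $v_n$ be the infimum of the volumes of generically large varieties of general type of dimension $n$. Then
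$$2^{-n}\,n!\ \le\ v_n\ \le\ 2^{1-\lfloor n/6\rfloor}\,n!.$$
The right-hand side is the volume of a smooth projective variety which has a finite \'etale cover of maximal Albanese dimension.}
\medskip

So (\ref{severi}) fails for generically large varieties in each dimension $n\ge6$, and it does not even descend along \'etale covers. It also follows that $(v_n/n!)^{1/n}$ has a limit, which lies between $1/2$ and $2^{-1/6}$ (Remark \ref{limit}). We do not determine this limit.

The examples are quotients of powers of a curve of genus $3$. Their covers of maximal Albanese dimension are variants of the varieties with $\chi(\omega)=0$ found by Ein and Lazarsfeld (\cite{EL}) and studied by Chen, Debarre, and Jiang (\cite{CDJ}). The new point is that such varieties can carry free actions of very large groups. The lower bound combines Koll\'ar's use of \'etale covers with a limiting argument in the spirit of \cite{P}.

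By contrast, the birationality criterion of Hacon and Pardini (\cite{HP}, Theorem 3.2) for varieties of general type and maximal Albanese dimension extends without any loss.

\medskip
\noindent{\bf Theorem 2} {\em Let $Y$ be a generically large variety of general type, let $X$ be a smooth projective variety, and let $f:X\to Y$ be a generically finite surjective morphism of degree at least $2$. Then $P_m(X)>P_m(Y)$ for every $m\ge2$.}
\medskip

We prove the lower bound of Theorem 1 in \S\ref{lower}. In \S\ref{constr}, we attach a variety to a graph with a group action and compute its volume (Theorem \ref{graph}). The graphs which give the upper bound are described in \S\ref{exa}, and Theorem 2 is proved in \S\ref{maps}.

All varieties are complex.

\section{Proof that $v_n\ge 2^{-n}n!$}\label{lower}

For an ample $\Q$-divisor $A$ on a smooth projective variety, $\eps(A;x)$ denotes the Seshadri constant of $A$ at $x$ (\cite{Laz}, \S5.1). Besides Nadel's vanishing theorem (\cite{Laz}, Theorem 9.4.8), we use the following three results.

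\begin{itemize}
\item[(A)] (Demailly; \cite{Laz}, Theorem 5.1.17.) If $\eps(A;x)>n$, then $|kA|$ separates jets of order $nk$ at $x$ for all sufficiently large and divisible $k$.
\item[(B)] (\cite{EKL}, Theorem 3.1.) Let $H$ be an ample divisor and let $\alpha>0$. Suppose that $H^r\cdot Z\ge(r\alpha)^r$ for every irreducible subvariety $Z$, of any dimension $r\ge1$, which is not contained in a given countable union of proper closed subsets. Then $\eps(H;x)\ge\alpha$ for $x$ very general.
\item[(C)] (Koll\'ar; \cite{Laz}, Theorem 11.2.23.) If $X$ is of general type and $X'\to X$ is a finite \'etale cover of degree $d$, then $h^0(X',mK_{X'})=d\,P_m(X)$ for all $m\ge2$.
\end{itemize}
By summing over components, (C) also applies when $X'$ is not connected.

Our first lemma is a count of leading monomials, as in the theory of Okounkov bodies (\cite{LM}).

\begin{lemm}\label{count}
Let $X$ be a smooth projective variety of dimension $n$, let $M$ be a divisor on $X$, and let $A$ be an ample $\Q$-divisor such that $\eps(A;x)>n$ for some point $x$. Then
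$$n!\,h^0(X,M)\le\vol(M+A).$$
\end{lemm}

\begin{proof}
Fix local coordinates at $x$ and order the monomials first by degree, then lexicographically. For a nonzero section $s$ of a line bundle, let $\nu(s)\in\N^n$ be the exponent of the smallest monomial in its Taylor expansion. We have $\nu(st)=\nu(s)+\nu(t)$, and the number of values of $\nu$ on a finite-dimensional space of sections is equal to the dimension of that space.

Take $k$ large and divisible. By (A), each $\beta\in\{0,\dots,k-1\}^n$ is equal to $\nu(t_\beta)$ for some $t_\beta\in H^0(X,kA)$. If $s$ is a nonzero section of $M$, then $s^kt_\beta$ is a section of $k(M+A)$ and
$$\nu(s^kt_\beta)=k\,\nu(s)+\beta.$$
This vector determines both $\nu(s)$ and $\beta$. Therefore
$$h^0(X,k(M+A))\ge k^n\,h^0(X,M),$$
and we let $k$ go to infinity.
\end{proof}

The idea of the next lemma is Koll\'ar's (\cite{K1}); see also \cite{DD} for a formulation in terms of Seshadri constants. We include a proof of the version that we need.

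\begin{lemm}\label{sesh}
Let $X$ be generically large, let $H$ be a very ample divisor on $X$, and let $\alpha\ge1$. There is a connected finite \'etale cover $\pi:X'\to X$ such that $\eps(\pi^*H;x)\ge\alpha$ for $x\in X'$ very general.
\end{lemm}

\begin{proof}
Set $c=(n\alpha)^n$, where $n=\dim(X)$. The irreducible subvarieties of $X$ of positive dimension and of $H$-degree at most $c$ form a bounded family. We apply resolution of singularities, generic smoothness, and noetherian induction to this family. We obtain finitely many smooth projective morphisms $\cZ_j\to T_j$ with connected fibers and smooth irreducible bases, together with morphisms $u_j:\cZ_j\to X$. Each fiber is mapped birationally onto one of these subvarieties, and all of them are obtained in this way.

Since $\cZ_j\to T_j$ is topologically a fiber bundle, the image $\Pi_j\subset\widehat\pi_1(X)$ of the fundamental group of a fiber is independent of the fiber, up to conjugation. If $u_j$ is dominant, the image of some fiber is not contained in $\cB$, so $\Pi_j$ is infinite. Choose a finite quotient $Q$ of $\widehat\pi_1(X)$ in which each of these infinite groups has an image of order $>c$. Let $\pi:X'\to X$ be the corresponding Galois cover, and let $\Sigma\subsetneq X$ be the union of the closures of the images of the nondominant $u_j$.

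Let $Z'\not\subset\pi^{-1}(\Sigma)$ be an irreducible subvariety of $X'$ of dimension $r\ge1$ and set $Z=\pi(Z')$. Then
$$(\pi^*H)^r\cdot Z'=\deg(Z'/Z)\,(H^r\cdot Z).$$
If $H^r\cdot Z\le c$, then $Z$ comes from a family for which $u_j$ is dominant, and $\deg(Z'/Z)$ is the order of the image of $\Pi_j$ in $Q$. In all cases we get
$$(\pi^*H)^r\cdot Z'>c\ge(r\alpha)^r,$$
and (B) applies.
\end{proof}

We can now prove the lower bound. The nonvanishing of $P_m(X)$ in the following statement is a theorem of Koll\'ar (\cite{K1}).

\begin{theo}\label{low}
Let $X$ be a generically large variety of general type of dimension $n$. For all $m\ge2$,
$$1\le P_m(X)\le\frac{m^n}{n!}\vol(X).$$
In particular, $\vol(X)\ge2^{-n}n!$.
\end{theo}

\begin{proof}
Fix a very ample divisor $H$ and a rational number $\eta>0$. Lemma \ref{sesh} gives an \'etale cover $\pi:X'\to X$, of some degree $d$, and a point $x$ such that $\eps(\eta\,\pi^*H;x)>n$. By (C) and Lemma \ref{count},
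\begin{eqnarray*}
n!\,d\,P_m(X)&=&n!\,h^0(X',mK_{X'})\\
&\le&\vol\big(\pi^*(mK_X+\eta H)\big)\\
&=&d\,\vol(mK_X+\eta H).
\end{eqnarray*}
Divide by $d$ and let $\eta$ go to $0$. The volume is continuous (\cite{Laz}, Theorem 2.2.44), so we obtain the second inequality. The first one follows from (C) and from Lemma \ref{sep} below, applied to the identity of $X$.
\end{proof}

We state the remaining lemma for a generically finite morphism, in view of Theorem 2.

\begin{lemm}\label{sep}
Let $f:X\to Y$ be a generically finite surjective morphism of smooth projective varieties, with $X$ of general type and $Y$ generically large, and let $m\ge2$. There are a connected finite \'etale cover $Y'\to Y$ and a point $y\in Y'$ such that $f':X'=X\times_YY'\to Y'$ is \'etale over $y$ and the evaluation map
$$H^0(X',mK_{X'})\longrightarrow\bigoplus_{x\in f'^{-1}(y)}\cO_{X'}(mK_{X'})\vert_x$$
is surjective.
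\end{lemm}

\begin{proof}
Let $n=\dim(Y)$ and let $H$ be very ample on $Y$. Since $K_X$ is big, there are a rational number $\delta>0$ and an effective $\Q$-divisor $F$ such that
$$(m-1)K_X\sim_\Q 2\delta f^*H+F.$$
By Lemma \ref{sesh}, we may choose $Y'$ so that $\eps(\delta H';y)>n$ for $y$ very general. Here $H'$ is the pull-back of $H$ to $Y'$, and similarly $F'$ will be the pull-back of $F$ to $X'$. We choose such a point $y$ so that $f'$ is \'etale over $y$ and the fiber $f'^{-1}(y)$ does not meet the support of $F'$.

Let $\mu$ be the blow-up of $y$, with exceptional divisor $R$. The class $\delta\mu^*H'-nR$ is ample. Hence there is an effective $\Q$-divisor $D\sim_\Q\delta H'$ such that $\mu^*D=nR+\frac1kD_0$, where $k\ge2$ and $D_0$ is smooth and transverse to $R$. Its multiplier ideal is
$$\cJ(D)=\mu_*\cO\big((n-1)R-nR\big)=\mathfrak m_y.$$
Consequently, the points of $f'^{-1}(y)$ are isolated reduced points of the subscheme defined by $\cJ:=\cJ(F'+f'^*D)$. Moreover,
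$$(m-1)K_{X'}-F'-f'^*D\sim_\Q\delta f'^*H'$$
is nef and big on every component of $X'$. Nadel's theorem gives $H^1(X',\cO_{X'}(mK_{X'})\otimes\cJ)=0$, and the lemma follows.
\end{proof}

\section{A variety attached to a graph}\label{constr}

Let $\Delta$ be the dihedral group of order $8$, written as
$$\Delta=B\rtimes\langle t\rangle,\qquad B=\langle s,s'\rangle\simeq(\Z/2\Z)^2,\qquad t^2=1,\qquad tst=s'.$$
It is generated by $s$ and $t$, and their commutator is the central involution $z=ss'$.

Let $E_0$ be an elliptic curve. The fundamental group of $E_0\smallsetminus\{0\}$ is free on two generators whose commutator is a loop around $0$. Sending them to $s$ and $t$ defines a connected Galois cover $C\to E_0$ with group $\Delta$. It is branched only over $0$, with inertia group $\langle z\rangle$. Thus:
\begin{itemize}
\item $\deg(K_C)=8\cdot\frac12=4$;
\item $z$ is the only nontrivial element of $\Delta$ with a fixed point on $C$;
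\item $E:=C/B$ is an \'etale double cover of $E_0$, hence an elliptic curve on which $t$ acts without fixed points.
\end{itemize}

Consider now the following data:
\begin{itemize}
\item a finite-dimensional $\F_2$-vector space $V$;
\item a $2$-subgroup $G$ of $\GL(V)$;
\item a set $I$ with $n\ge1$ elements, on which $G$ acts;
\item a $G$-equivariant map $i\mapsto\{p_i,p'_i\}$ from $I$ to the set of two-element subsets of $V$.
\end{itemize}
We regard $I$ as the set of edges of a graph, possibly with multiple edges, whose vertices lie in $V$. We say that $g\in G$ {\em reverses} the edge $i$ if $gi=i$ and $gp_i=p'_i$.

\begin{theo}\label{graph}
Assume that
\begin{itemize}
\item[(a)] the vectors $p_i$ and $p'_i$, for $i\in I$, span $V$;
\item[(b)] each element of order $2$ of $G$ reverses at least one edge.
\end{itemize}
Then there is a smooth projective variety $X$ of general type and of dimension $n$, with a finite \'etale cover of maximal Albanese dimension, such that
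$$\vol(X)=\frac{|V|}{|G|}\,n!.$$
This variety is generically large.
\end{theo}

\begin{proof}
The group $B^I$ acts on $C^I$ factor by factor. We write $s_i$, $s'_i$, $z_i$ for the elements $s$, $s'$, $z$ of the $i$-th factor. Define a homomorphism
$$\psi:B^I\to V,\qquad\psi(s_i)=p_i,\qquad\psi(s'_i)=p'_i.$$
It is surjective by (a), so $N:=\Ker(\psi)$ has order $4^n/|V|$. Set $Y:=C^I/N$. This normal projective variety is finite over the abelian variety $E^I=C^I/B^I$.

\medskip
\noindent{\bf Claim 1:} $Y$ has canonical singularities, $K_Y$ is ample, and $K_Y^n=|V|\,n!$.

A nontrivial element of $N$ which fixes a point of $C^I$ is of the form $\prod_{i\in J}z_i$, with $J\subset I$ nonempty. Since $\psi(z_i)=p_i+p'_i\ne0$, we have $|J|\ge2$. On the tangent space at the fixed point, this element has $|J|$ eigenvalues equal to $-1$, and its other eigenvalues are $1$. So it is not a pseudoreflection, and its age is $|J|/2\ge1$.

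By the Reid--Tai criterion (\cite{K3}, Theorem 3.21), the quotient by a finite linear group without pseudoreflections is canonical when all nontrivial elements have age at least $1$. Hence $Y$ has canonical singularities. Since $C^I\to Y$ is \'etale in codimension $1$, the pull-back of $K_Y$ is $K_{C^I}$. Thus $K_Y$ is ample and
$$K_Y^n=\frac{n!\,4^n}{|N|}=|V|\,n!.$$

\medskip
\noindent{\bf Claim 2:} $G$ acts freely on $Y$.

For $g\in G$ and $i\in I$, define $c(g,i)\in\Z/2\Z$ to be $0$ if $gp_i=p_{gi}$ and $1$ if $gp_i=p'_{gi}$. Then $c(gh,i)=c(g,hi)+c(h,i)$, so the formula
\begin{equation}\label{action}
(g\cdot x)_{gi}=t^{c(g,i)}x_i
\end{equation}
defines an action of $G$ on $C^I$. Conjugation by $g$ sends the pair $(s_i,s'_i)$ to $(s_{gi},s'_{gi})$ if $c(g,i)=0$, and to $(s'_{gi},s_{gi})$ if $c(g,i)=1$. It follows that $G$ normalizes $B^I$ and that
$$\psi(gbg^{-1})=g\,\psi(b)\qquad\text{for all }b\in B^I.$$
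Therefore $G$ normalizes $N$. It acts on $Y$ and on $E^I$, the latter action is again given by (\ref{action}), and $Y\to E^I$ is equivariant.

It is enough to check that the action on $E^I$ is free. Suppose that $x\in E^I$ has a nontrivial stabilizer. This stabilizer is a $2$-group, so it contains an element $g$ of order $2$. By (b), $g$ reverses some edge $i$, and (\ref{action}) gives $x_i=tx_i$. This is impossible, because $t$ has no fixed points on $E$. Claim 2 is proved.

\medskip
The quotient map $Y\to Y/G$ is therefore \'etale. By Claim 1, $Y/G$ has canonical singularities and ample canonical divisor. Any desingularization $X$ of $Y/G$ is thus of general type, with
$$\vol(X)=K_{Y/G}^n=\frac{|V|}{|G|}\,n!.$$
The \'etale cover $X':=X\times_{Y/G}Y$ of $X$ is a desingularization of $Y$. It is generically finite over $E^I$, hence of maximal Albanese dimension.

Finally, let $Z\subset X$ be an irreducible subvariety of positive dimension which is not contained in the image of the exceptional locus of $X'\to Y$. Let $\widetilde Z$ be a desingularization of $Z$ and let $Z'$ be a component of $\widetilde Z\times_XX'$. The map $Z'\to E^I$ is not constant, so some holomorphic $1$-form on $E^I$ has a nonzero period on $Z'$. The image of $\pi_1(Z')$ in $\pi_1(E^I)\simeq\Z^{2n}$ is then infinite. Hence so is its image in $\widehat\pi_1(X')\subset\widehat\pi_1(X)$, and $X$ is generically large.
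\end{proof}

\section{Examples}\label{exa}

The first example recovers the value in (\ref{severi}). It gives the upper bound of Theorem 1 for $n\le5$.

\begin{exam}\upshape
Take $V=\F_2$, let $G$ be trivial, and take $n$ copies of the edge $\{0,1\}$. Then $X$ is birational to a double cover of $E^n$ and $\vol(X)=2\,n!$.
\end{exam}

The second example completes the proof of Theorem 1.

\begin{exam}\label{main}\upshape
Let $n\ge6$ and write $n=6a+r$, with $0\le r\le5$. Let $W=\F_2^2$, let $\sigma\in\GL(W)$ be the exchange of the two coordinates, and let $e=(1,1)$. Set
$$V=W\oplus\F_2u_1\oplus\dots\oplus\F_2u_a.$$
Let $G$ be the group of all linear automorphisms $g$ of $V$ such that
$$g\vert_W\in\{1,\sigma\}\qquad\text{and}\qquad g(u_l)\in u_l+W\quad\text{for }1\le l\le a.$$
Then $|V|=2^{a+2}$ and $|G|=2\cdot4^a$. We take as edges
\begin{itemize}
\item for each $l$, the six two-element subsets of the affine plane $u_l+W$;
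\item $r$ copies of $\{0,e\}$, on which $G$ acts trivially.
\end{itemize}
So the graph consists of $a$ complete graphs on four vertices and of $r$ further edges.

The planes $u_l+W$ span $V$, which gives (a). An element $g\in G$ of order $2$ must therefore move a point $p$ of one of these planes. Since $g$ preserves that plane, $\{p,gp\}$ is an edge, and $g$ reverses it. This gives (b). By Theorem \ref{graph}, we obtain a generically large variety $X$ of general type and of dimension $n$ with
$$\vol(X)=\frac{2^{a+2}}{2\cdot4^a}\,n!=2^{1-\lfloor n/6\rfloor}\,n!.$$
For $n=6$, the volume is $720$, whereas (\ref{severi}) would require $1440$.
\end{exam}

\begin{rema}\upshape
We compute two more invariants of these examples, assuming $r=0$. By the holomorphic Lefschetz formula, $s$ and $s'$ have trace $0$ on $H^0(C,\omega_C)-H^1(C,\omega_C)$ and on $H^0(C,\omega_C^2)$. The traces of the identity on these two representations are $2$ and $6$, and those of $z$ are $-2$ and $2$.

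Put $N_0=N\cap\langle z\rangle^I$, and for $h\in N_0$ let $|h|$ be the number of nontrivial components of $h$. Each nonzero linear form on $W$ vanishes on exactly $2a$ of the $6a$ vectors $\psi(z_i)$. Summing over the four characters of $W$, we get
$$\sum_{h\in N_0}\xi^{n-|h|}\zeta^{|h|}=\frac14\Big((\xi+\zeta)^{6a}+3(\xi+\zeta)^{2a}(\xi-\zeta)^{4a}\Big).$$
We substitute $(\xi,\zeta)=(2,-2)$ and $(6,2)$, and divide by $|N|\,|G|=2^{13a-1}$. Since $Y$ has canonical, hence rational, singularities, and since $\chi(\omega)$ and $P_2$ are multiplicative in \'etale covers, we obtain
$$\chi(\omega_X)=0\qquad\text{and}\qquad P_2(X)=2^{5a-1}+3\cdot2^{a-1}.$$
So these varieties do satisfy the Severi inequality. Moreover, we have $2^n\vol(X)/n!=2^{5a+1}$. The upper bound on $P_2$ in Theorem \ref{low} is thus sharp up to a factor $4$ in these dimensions.
\end{rema}

\begin{rema}\label{limit}\upshape
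If $X_1$ and $X_2$ are generically large and of general type, so is their product, and
$$\frac{\vol(X_1\times X_2)}{(n_1+n_2)!}=\frac{\vol(X_1)}{n_1!}\cdot\frac{\vol(X_2)}{n_2!},$$
where $n_j=\dim(X_j)$. Hence the sequence $v_n/n!$ is submultiplicative. By Fekete's lemma and Theorem 1, $(v_n/n!)^{1/n}$ converges and
$$\frac12\le\lim_{n\to\infty}\Big(\frac{v_n}{n!}\Big)^{1/n}\le2^{-1/6}.$$
For varieties of maximal Albanese dimension, the corresponding limit is $1$.
\end{rema}

\section{Plurigenera of generically finite covers}\label{maps}

\begin{proof}[Proof of Theorem 2]
Pulling back pluricanonical forms shows that $X$ is of general type and that $P_m(X)\ge P_m(Y)$. Suppose that equality holds for some $m\ge2$. Take $Y'$, $X'$, and $y$ as in Lemma \ref{sep}, and let $d$ be the degree of $Y'\to Y$. Then $X'\to X$ is also \'etale of degree $d$, and (C) gives
$$h^0(X',mK_{X'})=d\,P_m(X)=d\,P_m(Y)=h^0(Y',mK_{Y'}).$$
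So every section of $mK_{X'}$ is the pull-back of a section of $mK_{Y'}$. The values of such a pull-back on $f'^{-1}(y)$ are determined by the value of the original section at $y$. Hence the evaluation map of Lemma \ref{sep} has rank at most $1$. But this map is surjective and its target has dimension $\deg(f)\ge2$, a contradiction.
\end{proof}

\end{document}
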